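# Quantum ergodicity and weak mixing of quantized contact transformations from two commutator estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the principal results of Zelditch's *Index and dynamics of quantized contact transformations*: equidistribution of eigenfunctions and weak mixing of matrix elements. The proof applies to every Toeplitz structure. It uses two facts about the Szegő projector: its commutator with a function is compact, and its commutator with a vector field preserving the contact form is bounded. We derive both from the definition of a Toeplitz structure. The local Weyl law then follows because a commutator of matrices has trace zero. No kernel expansion, trace asymptotics or Hermite calculus is needed.

## 1. The theorem

### Setting

We work in the setting of [Z1], and use the numbering of its arXiv version.

Let $(X,\alpha)$ be a compact connected contact manifold of dimension $2n+1$. Assume that the Reeb field $\Xi$ generates a free circle action, with symplectic quotient $(M,\omega)$. We identify functions on $M$ with invariant functions on $X$, and functions with multiplication operators. Write $\mu$ for the normalized contact volume on $X$ and for its image on $M$, the normalized Liouville measure.

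Let $\Pi$ be a circle-invariant Toeplitz structure on the cone
$$\Sigma=\{(x,r\alpha_x):r>0\}\subset T^*X .$$
This is a generalized Szegő projector on $L^2(X)$ in the sense of Boutet de Monvel and Guillemin [BG]. The definition is recalled in §3.2.

The range of $\Pi$ splits into finite-dimensional weight spaces $H_N$, with orthogonal projections $\Pi_N$ and dimensions $d_N$. Elements of $H_N$ are smooth: their wave front sets lie in $\Sigma$, where $\Xi$ is elliptic. Limits are taken over those $N$ with $d_N>0$. For an operator $S$, write $S_N=\Pi_NS\Pi_N$, regarded as an operator on $H_N$.

Let $\chi$ be a diffeomorphism of $X$ preserving $\alpha$. It descends to $M$. Put $Tu=u\circ\chi^{-1}$. A *quantization* of $\chi$ is a circle-invariant operator
$$U=\Pi(TA+K)\Pi$$
such that $U_N$ is unitary for large $N$. Here $K$ is compact, and $A$ is a bounded operator with $[A,f]$ compact for every $f\in C(M)$. Every pseudodifferential operator $A$ of order zero has this property, so all the quantizations of [Z1] are included.

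Choose any orthonormal eigenbasis of $H_N$, with $U_N\varphi_j=\lambda_j\varphi_j$. We suppress the index $N$. For $f\in C(M)$ and $z\in S^1$, set
$$f_{ij}=\langle f\varphi_i,\varphi_j\rangle,\qquad 
D_N(z,\delta)=\frac1{d_N}\sum_{\substack{i\ne j\\ |\lambda_i\bar\lambda_j-z|<\delta}}|f_{ij}|^2 .$$

**Theorem** ([Z1], Theorem B, Corollary B and Theorem C). *Let $U$ be any quantization of $\chi$.*

**(a)** *If $\chi$ is ergodic on $(M,\mu)$, then for every $f\in C(M)$,*
$$\lim_{N\to\infty}\frac1{d_N}\sum_j|f_{jj}-\mu(f)|^2=0,\qquad 
\lim_{\delta\to0}\limsup_{N\to\infty}D_N(1,\delta)=0 .$$

**(b)** *In that case there are sets $J_N\subset\{1,\dots,d_N\}$ with $\#J_N/d_N\to1$ such that $|\varphi_j|^2\mu\to\mu$ weakly on $M$ as $N\to\infty$ with $j\in J_N$.*

**(c)** *If $\chi$ is weak mixing on $(M,\mu)$, then for every $f\in C(M)$ and every $z\in S^1$,*
$$\lim_{\delta\to0}\limsup_{N\to\infty}D_N(z,\delta)=0 .$$

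In [Z1] the hypotheses are phrased for the action of $S^1\times\mathbb Z$ on $X$. They imply ours, because invariant functions and eigenfunctions on $M$ lift to invariant functions and joint eigenfunctions on $X$.

### Previous proofs

The general scheme goes back to Shnirelman, Zelditch and Colin de Verdière; see [N] for a recent account. It needs a product formula, an Egorov theorem and a local Weyl law. Nearly all the work lies in these three inputs.

Zelditch [Z1] obtains them from the composition calculus of Hermite Fourier integral operators, the singularity analysis of their traces, and the Szegő limit theorem [BG, §§7, 13]. He then applies his results on $C^*$-dynamical systems [Z2] and quantum mixing [Z3].

On Kähler manifolds, Chang and Zelditch [CZ] prove an Egorov theorem with remainder from the Boutet de Monvel–Sjöstrand parametrix. They obtain logarithmic rates under stronger dynamical hypotheses. Bouzouina and De Bièvre [BD] give a simple proof of equidistribution for a class of torus maps.

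The inputs that do not involve $\chi$ have also been simplified. Charles [C] rebuilds the Toeplitz calculus semiclassically. For holomorphic sections, Berman [B] and Finski [F] derive Szegő theorems from localization of the Bergman kernel together with its diagonal asymptotics.

### What is new

The theorem is Zelditch's; the contribution here is the proof. We replace all three inputs by the following lemma, which mentions neither $\chi$, nor $N$, nor a trace.

**Lemma.**

1. *$[\Pi,Q]$ is compact for every pseudodifferential operator $Q$ of order zero. Hence, by uniform approximation, $[\Pi,f]$ is compact for every $f\in C(M)$.*
2. *$[\Pi,V]$ is bounded on $L^2(X)$ for every smooth real vector field $V$ with $\mathcal L_V\alpha=0$.*

Estimates of this kind are known; see [BG] and, for Kähler manifolds, [CP, §3.5]. The point is that they suffice. We never compute a symbol of $U$, a Gaussian integral or an asymptotic expansion, and we do not need the growth rate of $d_N$.

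Section 2 deduces the theorem from the lemma by linear algebra and measure theory. Section 3 proves the lemma. In the Kähler case this takes only the Hörmander–Kodaira estimate and an integration by parts. In general it takes the textbook microlocal calculus in which Toeplitz structures are defined. Section 4 contains complements that the theorem does not need.

Two ideas are borrowed. The principle that a trace annihilates Poisson brackets, and so must be Liouville measure, appears in Guillemin's proof of Weyl's law [G] and in deformation quantization. The spectral-measure view of quantum mixing comes from [Z3].

## 2. Proof of the theorem

Write $\equiv$ for equality modulo compact operators, and $o(1)$ for an operator on $H_N$ whose norm tends to zero. Since $\Pi_N\to0$ strongly, every compact operator $S$ satisfies $S_N=o(1)$. The normalized trace $d_N^{-1}\operatorname{Tr}$ of an $o(1)$ term tends to zero.

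### Step 1. Products and conjugation

Let $f,g\in C(M)$. By the lemma, $\Pi f\Pi g\Pi\equiv\Pi fg\Pi$.

Also $fT=T(f\circ\chi)$ exactly, and functions commute with $\Pi$ and $A$ modulo compact operators. So $fU\equiv U(f\circ\chi)$. Compressing to $H_N$ and iterating, we get, for each fixed $k\ge0$,
$$f_Ng_N=(fg)_N+o(1),\qquad U_N^{-k}f_NU_N^k=(f\circ\chi^k)_N+o(1). \tag{1}$$

### Step 2. The local Weyl law

The formula $\nu_N(f)=d_N^{-1}\operatorname{Tr}f_N$ defines a probability measure on $M$. We claim that
$$\nu_N\to\mu\quad\text{weakly}. \tag{2}$$

Let $f,h\in C^\infty(M)$ with $h$ real, and define $\xi_h$ by $\iota_{\xi_h}\omega=-dh$. Let $V$ be the horizontal lift of $\xi_h$ plus $h\Xi$. Then $\mathcal L_V\alpha=dh-dh=0$. Moreover $V$ commutes with the circle action, and $[V,f]=\xi_hf$. On smooth functions,
$$\Pi[V,f]\Pi=[\Pi V\Pi,\Pi f\Pi]+\Pi V(1-\Pi)f\Pi-\Pi f(1-\Pi)V\Pi .$$
By the lemma, $\Pi V(1-\Pi)$ and $(1-\Pi)V\Pi$ are bounded, while $(1-\Pi)f\Pi$ and $\Pi f(1-\Pi)$ are compact. So the last two terms are compact, and
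$$(\xi_hf)_N=[V_N,f_N]+o(1).$$
A commutator of matrices has trace zero. Hence every weak limit point $\nu$ of $(\nu_N)$ satisfies $\nu(\xi_hf)=0$.

Now take $f$ supported in a Darboux chart, and take $h$ equal to a coordinate function near the support of $f$. We find that all first partial derivatives of the distribution $\nu$ vanish in the chart. So $\nu$ is locally a constant multiple of $\mu$. Since $M$ is connected and both measures have mass one, $\nu=\mu$. This proves (2).

### Step 3. Convergence of spectral measures

Fix $f\in C(M)$ and define a positive measure on the unit circle by
$$m_N=\frac1{d_N}\sum_{i,j}|f_{ij}|^2\,\delta_{\lambda_i\bar\lambda_j}.$$
Let $m$ be the spectral measure of $f$ for the unitary operator $g\mapsto g\circ\chi$ on $L^2(M,\mu)$.

For $k\ge0$, compute the trace below in the eigenbasis, and then apply (1) and (2):
$$\int w^k\,dm_N(w)=\frac1{d_N}\operatorname{Tr}\big(f_N^*\,U_N^{-k}f_NU_N^k\big)
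\longrightarrow\int_M\bar f\,(f\circ\chi^k)\,d\mu=\int w^k\,dm(w).$$
Complex conjugation gives the same for $k<0$. The case $k=0$ bounds the masses, and trigonometric polynomials are dense in $C(S^1)$. Therefore
$$m_N\to m\quad\text{weakly}. \tag{3}$$
In particular $\limsup m_N(F)\le m(F)$ for closed $F$. So if closed sets $F_\delta$ decrease to $F_0$ as $\delta\downarrow0$, then
$$\lim_{\delta\to0}\limsup_{N\to\infty}m_N(F_\delta)\le m(F_0). \tag{4}$$

### Step 4. Conclusion

Subtracting a constant from $f$ does not change the off-diagonal entries, so assume $\mu(f)=0$. The mass $m(\{z\})$ is the squared norm of the projection of $f$ onto the $z$-eigenspace of $g\mapsto g\circ\chi$. Thus ergodicity gives $m(\{1\})=0$, and weak mixing gives $m(\{z\})=0$ for every $z$.

Apply (4) with $F_\delta=\{w:|w-z|\le\delta\}$. We have $D_N(z,\delta)\le m_N(F_\delta)$. When $z=1$, we also have $d_N^{-1}\sum_j|f_{jj}|^2\le m_N(F_\delta)$. This proves (a) and (c).

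For (b), choose a dense sequence $(f^{(l)})_{l\ge1}$ in the unit ball of $C(M)$, and put
$$e_j=\sum_l2^{-l}\,|f^{(l)}_{jj}-\mu(f^{(l)})|^2,\qquad \varepsilon_N=\frac1{d_N}\sum_je_j .$$
By (a) and dominated convergence, $\varepsilon_N\to0$. By Markov's inequality, $J_N=\{j:e_j\le\sqrt{\varepsilon_N}\}$ has at least $(1-\sqrt{\varepsilon_N})d_N$ elements. Along these sets $f^{(l)}_{jj}\to\mu(f^{(l)})$ for every $l$, which proves (b). ∎

**Remarks.**

1. Theorem C of [Z1] is printed with the condition $|\lambda_i-\lambda_j-e^{i\tau}|<\delta$, although its proof concerns the condition in (c). The printed version also follows. Its condition forces $\lambda_i\bar\lambda_j\in F_\delta=\{w:\big||w-1|-1\big|\le\delta\}$. These sets decrease to a two-point set, so (4) applies.
2. Connectedness is not needed for the theorem. Without it, Step 2 still gives $\nu\ll\mu$, and (1) shows that $\nu$ is $\chi$-invariant. Ergodicity then gives $\nu=\mu$.

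## 3. Proof of the lemma

We have
$$[Q,\Pi]=(1-\Pi)Q\Pi-\big((1-\Pi)Q^*\Pi\big)^*.$$
Also $V^*=-V$, because $V$ preserves $\mu$. So it suffices to show that $(1-\Pi)Q\Pi$ is compact when $Q$ has order zero, and bounded when $Q=V$.

### 3.1. The Kähler case

This case shows the mechanism, and §3.2 does not depend on it. Here $H_N=H^0(M,L^N)$ for a positive line bundle $L$. We treat $Q=f\in C^\infty(M)$ and $Q=V$, which is all that §2 uses.

For large $N$ and smooth $v$ of weight $N$, the Hörmander–Kodaira estimate says
$$\|(1-\Pi)v\|\le CN^{-1/2}\|\bar\partial_bv\| .$$

Let $u\in H_N$. Since $\bar\partial_b(fu)=u\,\bar\partial f$, we get $\|(1-\Pi)f\Pi_N\|=O(N^{-1/2})$.

Next, for a local $(0,1)$ vector field $\bar Z$ on $X$, we have $\bar ZVu=[\bar Z,V]u$. The field $[\bar Z,V]$ is horizontal, because $V$ preserves $\ker\alpha$. So $\|\bar\partial_bVu\|\le C\|\nabla u\|$. The Bochner–Kodaira identity gives $\|\nabla u\|^2=cN\|u\|^2$ for holomorphic $u$. Hence $\|(1-\Pi)V\Pi_N\|=O(1)$.

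Both operators are orthogonal direct sums of these finite-rank blocks. So the first is compact and the second is bounded.

### 3.2. The general case

We use only these standard facts about classical pseudodifferential operators [H, Chapters 18 and 25].

- Operators of order zero are bounded, and operators of negative order are compact.
- The principal symbol of a commutator is $-i$ times the Poisson bracket of the symbols.
- Conjugation by an elliptic Fourier integral operator preserves this class and transports principal symbols. Such Fourier integral operators are bounded when they have order zero.

**The definition** [BG, §2]. On $\mathbb R^{n+1}_t\times\mathbb R^n_y$, with dual variables $(\tau,\eta)$, take the Fourier transform in $t$ and set
$$b_j=2^{-1/2}\big(|\tau|^{-1/2}\partial_{y_j}+|\tau|^{1/2}y_j\big),\qquad j=1,\dots,n .$$
For each $\tau\neq0$ these are the annihilation operators of a harmonic oscillator. Let $P$ be the orthogonal projection onto their common kernel.

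A *Toeplitz structure* on $\Sigma$ is an orthogonal projection $\Pi$ whose wave front relation lies in the diagonal of $\Sigma$, and which is microlocally equivalent to $P$. This means that each point of $\Sigma$ has a conic neighbourhood $\Gamma$ on which $\Pi=G^*PG$ microlocally. Here $G$ is a microlocally unitary Fourier integral operator of order zero whose canonical transformation takes $\Sigma$ to $\{y=\eta=0\}$.

**Three consequences.** Shrinking $\Gamma$, we may include in $G$ a Fourier cutoff to $\{|\tau|>1,\ |\eta|<|\tau|\}$, where $b_j$ is pseudodifferential. Then $a_j=G^*b_jG$ is a pseudodifferential operator of order $1/2$ on $X$.

Write $S\sim S'$ if $(S-S')B$ is smoothing for every pseudodifferential $B$ microsupported in $\Gamma$. The model gives the following.

**(N1)** In $\Gamma$, the real and imaginary parts of the principal symbols of the $a_j$ are defining functions for $\Sigma$.

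**(N2)** $a_j\Pi\sim0$, $\ [a_j,a_k]\sim0$, and $[a_j,a_k^*]\sim\delta_{jk}$.

**(N3)** There are bounded operators $L_j$ such that $\big(1-\Pi-\sum_jL_ja_j\big)B$ maps every Sobolev space continuously into $L^2$, for every $B$ as above.

The first two are immediate. For (N3), recall that the number operator $\mathcal N=\sum b_j^*b_j$ has spectrum $\{0,1,2,\dots\}$, and that its kernel is the range of $P$. Hence
$$1-P=\sum_j\ell_jb_j,\qquad \ell_j=b_j^*(\mathcal N+1)^{-1},\qquad\|\ell_j\|\le1 .$$
Take $L_j=G^*\ell_jG$.

By (N1) and Taylor's formula, an operator $S$ of order $s$ whose principal symbol vanishes on $\Sigma\cap\Gamma$ can be written
$$S\sim\sum_k(E_ka_k+F_ka_k^*)+R, \tag{5}$$
with $E_k,F_k$ of order $s-\frac12$ and $R$ of order $s-1$.

**The estimates.** Since $\Pi$ is smoothing away from $\Sigma$, a microlocal partition of unity reduces us to $(1-\Pi)Q\Pi B$, with $B$ of order zero microsupported in one cone $\Gamma$. Neither $Q$ nor $\Pi$ enlarges wave front sets. So (N3) and $a_j\Pi\sim0$ give
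$$(1-\Pi)Q\Pi B\equiv\sum_jL_ja_jQ\Pi B\equiv\sum_jL_j[a_j,Q]\,\Pi B . \tag{6}$$

If $Q$ has order zero, then $[a_j,Q]$ has order $-1/2$ and is compact. This proves part 1.

Now let $Q=V$. Then $[a_j,V]$ has order $1/2$. Up to sign, its principal symbol is the derivative of the symbol of $a_j$ along the cotangent lift of $V$. That lift is tangent to $\Sigma$, because the flow of $V$ preserves $\alpha$. So the symbol vanishes on $\Sigma\cap\Gamma$, and (5) applies to $[a_j,V]$ with bounded $E_k$, $F_k$ and $R$.

The operator $a_k\Pi B$ is smoothing. The operator $a_k^*\Pi B$ is bounded, because
$$(a_k^*\Pi B)^*(a_k^*\Pi B)=B^*\Pi\,[a_k,a_k^*]\,\Pi B+\text{smoothing},$$
and $[a_k,a_k^*]$ has order zero. So the right side of (6) is bounded. This proves part 2. ∎

The proof of the theorem is now complete.

## 4. Complements

### 4.1. Converses

By (3), $m(\{z\})\le\liminf m_N(I)$ for every open arc $I$ containing $z$. So if both conclusions of (a) hold for all $f$, then $m(\{1\})=0$ whenever $\mu(f)=0$, and $\chi$ is ergodic. If the conclusion of (c) also holds, then $\chi$ is weak mixing.

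### 4.2. Pseudodifferential observables

Let $Q$ have order zero, and put $q(x)=\sigma_Q(x,\alpha_x)$. By (5) with $s=0$, the operator $(Q-q)\Pi$ is compact. Also $q_N=f_N$, where $f$ is the circle average of $q$. Thus $Q_N=f_N+o(1)$. So (a) and (c) hold for the matrix elements of $Q$, with mean value $\mu(q)$.

### 4.3. Existence of a quantization

The theorem concerns a given $U$. Zelditch constructs one using symplectic spinors [Z1, §3]. For completeness we construct a quantization, in the sense of §1, without them.

**Proposition.** *There is $c>0$ such that, for all but finitely many $N$, we have $\|\Pi Tu\|\ge c\|u\|$ for all $u\in H_N$. The partial isometry in the polar decomposition of $\Pi T\Pi$ is a quantization of $\chi$.*

*Proof.* The projection $\Pi'=T\Pi T^{-1}$ is also a Toeplitz structure on $\Sigma$. Suppose the bound fails. Then there is a weakly null sequence of unit vectors $u$ (we omit the index) with $\Pi'u=u$ and $\Pi u\to0$.

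Use a microlocal partition of unity and pass to a subsequence. We obtain vectors $v=\Pi'Bu$ with norms bounded below, where $B$ is microsupported in a cone $\Gamma$ on which both projections have normal forms. Call the associated operators $a_j$ and $a_j'$. By part 1 of the lemma, $\Pi v\to0$. We show that $v\to0$, a contradiction.

*Words applied to $v$ are weakly null.* Every word in the $a_j',a_j'^*$, applied to $v$, gives a bounded sequence in $L^2$. To see this, expand the squared norm and use (N2) to move the annihilation operators to the right. By (5), each $a_j$ and $a_j^*$ is microlocally a combination of $1,a_k',a_k'^*$ with coefficients of order at most zero. In a product, these coefficients can be commuted to the left. So every word in the $a_j,a_j^*$, applied to $v$, also gives a bounded sequence. Such a sequence tends to zero as distributions, so it is weakly null.

*An equation for $v$.* By (5),
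$$a_j'\sim\sum_k(E_{jk}a_k+F_{jk}a_k^*)+R_j .$$
The commutation relations (N2) give $EE^*-FF^*=I$ for the matrices of principal symbols on $\Sigma\cap\Gamma$. So $E$ is elliptic there. We have $a_j'v\to0$ and $R_jv\to0$. Applying a microlocal parametrix of $E$ gives
$$a_jv=\sum_kC_{jk}a_k^*v+o(1)\quad\text{in }L^2, \tag{7}$$
with $C_{jk}$ of order zero.

*Induction.* For a multi-index $\beta$, the operator $\Pi a^\beta$ is bounded microlocally in $\Gamma$, by the same reordering applied to its adjoint. Apply it to (7), and move $C_{jk}$ to the left. Each commutator term is a compact operator applied to a weakly null sequence, so it tends to zero. Using (N2) and $\Pi a_k^*\sim0$, we obtain
$$\Pi a^\beta a_jv=\sum_kC_{jk}\,\Pi a^\beta a_k^*v+o(1)=\sum_k\beta_kC_{jk}\,\Pi a^{\beta-e_k}v+o(1),$$
where $e_k$ is the $k$th unit multi-index. Starting from $\Pi v\to0$, induction on $|\beta|$ gives $\Pi a^\beta v\to0$ for every $\beta$.

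*The contradiction.* In the model, split a vector $g$ into its parts with $\mathcal N<r$ and $\mathcal N\ge r$. This gives
$$\|g\|^2\le\sum_{|\beta|<r}\frac{\|Pb^\beta g\|^2}{\beta!}+\frac1r\sum_j\|b_jg\|^2 .$$
Taking $g=Gv$ yields $\limsup\|v\|^2\le C/r$ for every $r\ge1$, with $C$ independent of $r$. So $v\to0$, and the lower bound is proved.

*The polar part.* Put $S=\Pi T\Pi$. By the lower bound, $0$ is isolated in the spectrum of $S^*S$. Let $A=\psi(S^*S)$, where $\psi(0)=0$ and $\psi(s)=s^{-1/2}$ on the rest of the spectrum.

As in Step 1, $fS\equiv S(f\circ\chi)$, so $S^*S$ commutes with $C(M)$ modulo compact operators. The same holds for $A$, by polynomial approximation. The polar part $SA=\Pi TA\Pi$ is circle-invariant. It is isometric, hence unitary, on all but finitely many of the finite-dimensional spaces $H_N$. ∎

In particular, $\Pi T\Pi$ is Fredholm of index zero on the range of $\Pi$.

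We have not reproved the finer statement in [Z1] that $A$ can be chosen pseudodifferential, nor its results on eigenvalue distribution and theta functions (Theorems A, D and E). None of these is used above.
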